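# Conic Mixed-Binary Sets with Arbitrary Conic Constraints: Exactness, Sharp Gaps and Optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider mixed-binary sets in which continuous variables are tied to functions of binary variables by arbitrary convex constraints. Kılınç-Karzan, Küçükyavuz, Lee and Shafieezadeh-Abadeh showed that convexifying the functions yields the convex hull when the constraints are homogeneous and each function has its own continuous variables. We remove both assumptions and give a necessary and sufficient condition for this conclusion. When the condition fails, we describe the hull with the least possible number of auxiliary functions and determine the best inner approximation. If k functions share the variables of a homogeneous constraint, the relaxation is exact up to the sharp factor k. For submodular functions we prove that the relaxation is optimal: each of its gaps is a barrier for every algorithm that makes subexponentially many function evaluations. Applications include the convex hull of an arbitrary second-order cone constraint and of a set arising in best subset selection.

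**Keywords:** conic mixed-binary sets, convex hull, submodularity, oracle complexity, best subset selection

## 1. Introduction

The subject of this paper is the set

$$\mathcal S(f,C):=\{(x,z)\in\mathbb R^m\times\{0,1\}^n:\ \exists y\ge f(z)\text{ with }(x,y)\in C\},$$

where $f=(f_1,\dots,f_p):\{0,1\}^n\to\mathbb R^p_+$ and $C\subseteq\mathbb R^m\times\mathbb R^p_+$ is convex. A typical $C$ is given by $y\ge0$ and $Ax+By+b\in\mathbb K$, for a convex cone $\mathbb K$ and arbitrary $A,B,b$. With $\mathcal G(f):=\{(y,z):z\in\{0,1\}^n,\ y\ge f(z)\}$, the natural convex relaxation is

$$\widehat{\mathcal S}(f,C):=\{(x,z):\ \exists y\text{ with }(y,z)\in\operatorname{conv}\mathcal G(f),\ (x,y)\in C\}.$$

We write $[a]:=\{1,\dots,a\}$, $e_j$ for a unit vector and $\mathbf 1$ for the all-ones vector.

Extending results of Atamtürk and Gómez (2020), Kılınç-Karzan et al. (2025, Theorem 2) prove that $\operatorname{conv}\mathcal S(f,C)=\widehat{\mathcal S}(f,C)$ when

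$$C=\{(x^1,\dots,x^p,y):\ y\ge0,\ A^jx^j+B^jy_j\in\mathbb K_j\ \ \forall j\in[p]\}\tag{1}$$

and the cones $\mathbb K_j$ are closed, convex and pointed. They also show by example that a constant term can destroy exactness. Later work gives further sufficient conditions. Shafiee and Kılınç-Karzan (2024) allow general convex cones when the $y_j$ are binary. Wei et al. (2024) treat a matrix inequality arising from quadratics with indicators. Du et al. (2025) treat a norm bounded above by a function of $z$.

In Section 2 we find the exact condition behind these results. For closed $C$, it says that the projection $(x,y)\mapsto y$ maps faces onto faces (Theorem 1). For nonnegative functions, we obtain the best inner approximation of the hull and a converse to the theorem of Kılınç-Karzan et al. (Theorem 2). Section 2.1 describes the hull when the condition fails (Theorem 3). For $p=1$, it also characterizes exactness for each individual $f$ (Proposition 1).

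Section 2.2 measures the strength of $\widehat{\mathcal S}(f,C)$. Sharing continuous variables among $k$ functions costs a factor of exactly $k$ in a homogeneous constraint (Theorem 4), and $k=1$ is the earlier theorem. More generally, for any fixed constraint, a gap of the relaxation on a single instance implies an exponential query lower bound for submodular instances with the same thresholds (Theorem 5). Section 3 gives applications.

Several ideas come from earlier work. Jeroslow (1988) and Blair (1990) ask when a union of polyhedra is convexified by averaging right-hand sides. Vielma (2019) describes hulls of unions through support functions, as we do in Theorem 3. Related lifting properties of projections appear in Walkup and Wets (1969) and Barnum et al. (2013). The proof of Theorem 5 uses the hidden-partition method of Feige et al. (2011), with truncated functions modeled on those of Svitkina and Fleischer (2011). Vondrák (2013) and Ene et al. (2013) turn gaps into query lower bounds for other submodular problems.

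## 2. Convex hull characterization

We begin in the extended space, with no sign or integrality restrictions. For $C\subseteq\mathbb R^m\times\mathbb R^p$ and $\mathcal G\subseteq\mathbb R^p\times\mathbb R^n$, put

$$C(y):=\{x:(x,y)\in C\},\qquad \mathcal Q(\mathcal G,C):=\{(x,y,z):(y,z)\in\mathcal G,\ (x,y)\in C\},$$

and let $\pi(x,y):=y$. Call $C$ *Minkowski affine* on a convex set $\mathcal Y$ if

$$C\big((1-\lambda)y^0+\lambda y^1\big)=(1-\lambda)C(y^0)+\lambda C(y^1)\quad\text{for all }\lambda\in(0,1)\tag{2}$$

holds for all $y^0,y^1\in\mathcal Y$. A sum with an empty summand is empty. The inclusion $\supseteq$ in (2) holds for every convex $C$.

If $C$ is nonempty, closed and convex, all its nonempty fibers $C(y)$ have the same recession cone $K_0:=\{d:(d,0)\in\operatorname{rec}C\}$. We write $L_0:=K_0\cap(-K_0)$.

**Theorem 1.** *Let $\mathcal Y\subseteq\mathbb R^p$ and $C\subseteq\mathbb R^m\times\mathcal Y$ be convex. The following are equivalent.*

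*(a) $\operatorname{conv}\mathcal Q(\mathcal G,C)=\mathcal Q(\operatorname{conv}\mathcal G,C)$ for every $n$ and every $\mathcal G\subseteq\mathcal Y\times\mathbb R^n$.*

*(b) This equality holds for every $\mathcal G=\{(y^0,0),(y^1,1)\}$ with $y^0,y^1\in\mathcal Y$.*

*(c) $C$ is Minkowski affine on $\mathcal Y$.*

*If $C$ is closed, they are also equivalent to:*

*(d) $\pi(F)$ is a face of $\mathcal Y$ for every face $F$ of $C$.*

**Proof.** Clearly (a) implies (b). Intersecting the equality in (b) with $z=\lambda$ gives (2), so (b) implies (c).

Assume (c). By induction, $C(\sum_i\lambda_iy^i)=\sum_i\lambda_iC(y^i)$ for positive weights summing to one. Take $(x,y,z)\in\mathcal Q(\operatorname{conv}\mathcal G,C)$ and write $(y,z)=\sum_i\lambda_i(y^i,z^i)$ with $(y^i,z^i)\in\mathcal G$. Then $x=\sum_i\lambda_ix^i$ with $x^i\in C(y^i)$, so $(x,y,z)\in\operatorname{conv}\mathcal Q(\mathcal G,C)$. The other inclusion follows from convexity. This proves (a).

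Assume (c) again, and let $F$ be a face of $C$. Suppose $(x,y)\in F$ and $y=(1-\lambda)y^0+\lambda y^1$ with $y^0,y^1\in\mathcal Y$ and $\lambda\in(0,1)$. By (2), $(x,y)$ is the same combination of points $(x^i,y^i)\in C$. These points lie in $F$, so $y^0,y^1\in\pi(F)$. This proves (d).

Finally, let $C$ be closed and assume (d). Take $y=(1-\lambda)y^0+\lambda y^1$ with $C(y)\ne\emptyset$, and let $M$ be the right-hand side of (2). Then $M$ is convex and $M+K_0=M$. A closed convex set without lines is generated by its extreme points and extreme directions (Rockafellar 1970, Theorem 18.5). Hence $C(y)=\operatorname{conv}E+K_0$, where $E$ is the set of extreme points of $C(y)\cap L_0^\perp$. It suffices to show $E\subseteq M$.

Let $x\in E$, so that $x+L_0$ is a face of $C(y)$. Let $F$ be the face of $C$ that has $(x,y)$ in its relative interior. By (d), there are points $(x^0,y^0),(x^1,y^1)\in F$. Put $x':=(1-\lambda)x^0+\lambda x^1\in M$. Since $(x',y)\in F$, we have $(x+\varepsilon(x-x'),y)\in F$ for some $\varepsilon>0$. Thus $x'$ lies in the face $x+L_0$, and so $x\in x'+L_0\subseteq M$. ∎

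**Remark 1.** Every convex cone $C\subseteq\mathbb R^m\times\mathbb R_+$ containing the origin is Minkowski affine on $\mathbb R_+$. Indeed, for $x\in C(y)$ with $y=(1-\lambda)y^0+\lambda y^1$, take $x^i=(y^i/y)x$ if $y>0$, and $x^i=x$ if $y=0$. This is the scaling argument of Kılınç-Karzan et al. (2025). The property is preserved by Cartesian products, by adding fibers, and by translating the fibers by an affine function of the parameters.

We now return to the original space. Call $C\subseteq\mathbb R^m\times\mathbb R^p_+$ *monotone* if $C(y)\supseteq C(y')$ whenever $0\le y\le y'$. Replacing $C(y)$ by $\bigcup_{y'\ge y}C(y')$ makes $C$ monotone and changes neither $\mathcal S(f,C)$ nor $\widehat{\mathcal S}(f,C)$.

For closed convex $C$ with $C(0)\neq\emptyset$, define the cones $R_j:=\{(d,s):s\ge0,\ (d,se_j)\in\operatorname{rec}C\}$ and the set

$$\check C:=\Big\{(x,y):\ y\ge0,\ x\in C(0)+\sum_{j\in[p]}R_j(y_j)\Big\}\subseteq C.$$

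**Theorem 2.** *Let $C\subseteq\mathbb R^m\times\mathbb R^p_+$ be convex with $C(0)\ne\emptyset$.*

*(i) Let $C$ be closed. Then $\check C$ is the largest set $C'\subseteq\mathbb R^m\times\mathbb R^p_+$ such that $\mathcal Q(\operatorname{conv}\mathcal G,C')\subseteq\operatorname{conv}\mathcal Q(\mathcal G,C)$ for all $n$ and all $\mathcal G\subseteq\mathbb R^p_+\times\{0,1\}^n$. In particular, for every nonnegative $f$,*

$$\widehat{\mathcal S}(f,\check C)\subseteq\operatorname{conv}\mathcal S(f,C)\subseteq\widehat{\mathcal S}(f,C).$$

*(ii) Let $C$ be monotone. Then $\operatorname{conv}\mathcal S(f,C)=\widehat{\mathcal S}(f,C)$ for all $n$ and all nonnegative $f$ if and only if $C$ is Minkowski affine on $\mathbb R^p_+$. For closed $C$, this holds if and only if $C=\check C$.*

**Proof.** (i) By Remark 1, $\check C$ is Minkowski affine on $\mathbb R^p_+$. Theorem 1 gives

$$\mathcal Q(\operatorname{conv}\mathcal G,\check C)=\operatorname{conv}\mathcal Q(\mathcal G,\check C)\subseteq\operatorname{conv}\mathcal Q(\mathcal G,C).$$

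The inclusions for $f$ follow by taking $\mathcal G=\mathcal G(f)$ and projecting out $y$.

Now let $C'$ have the stated property, and let $(x,y)\in C'$. For $t>p$, take $\mathcal G=\{(0,0)\}\cup\{(ty_je_j,e_j):j\in[p]\}$ and $z=\mathbf 1/t$. We obtain

$$x=(1-p/t)\,x^0_t+\sum_{j\in[p]}x^j_t/t,\qquad x_t^0\in C(0),\quad x^j_t\in C(ty_je_j).$$

Both $C$ and $\check C$ are invariant under translation by $L_0\times\{0\}$, so we may assume all these vectors lie in $L_0^\perp$. Recall that any limit of points $\mu_tc_t$ with $c_t\in C$ and $\mu_t\to0^+$ belongs to $\operatorname{rec}C$.

Suppose the $p+1$ summands are unbounded as $t\to\infty$. Dividing by the largest norm and passing to a subsequence gives vectors in $K_0\cap L_0^\perp$, not all zero, whose sum is zero. This is impossible because $K_0\cap L_0^\perp$ is pointed. Hence the summands converge along a subsequence, to a point of $C(0)$ and to points of $R_j(y_j)$. Therefore $(x,y)\in\check C$.

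(ii) Sufficiency follows from Theorem 1 by projection. For necessity, take $n=1$, $f(0)=y^0$ and $f(1)=y^1$. By monotonicity, the slices of $\widehat{\mathcal S}(f,C)$ and $\operatorname{conv}\mathcal S(f,C)$ at $z=\lambda$ are the two sides of (2). If $C$ is closed and Minkowski affine, Theorem 1 and the maximality in (i) give $C\subseteq\check C$. Conversely, $\check C$ is always Minkowski affine. ∎

The equality $C=\check C$ says that $x$ is a sum $x^0+x^1+\dots+x^p$, where $x^0$ lies in a fixed convex set and each $(x^j,y_j)$ lies in a cone. Among closed monotone sets, the relaxation is therefore always exact only for such sums of blocks of the form (1).

### 2.1. Extensions

We next describe the hull when $C$ is not Minkowski affine. In this subsection $C$ is nonempty, closed and convex. Let $\mathcal U$ be the relative interior of the dual cone $K_0^*$, and define

$$\phi_u(y):=\inf\{u^\top x:x\in C(y)\},\qquad u\in\mathcal U .$$

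**Lemma 1.** *(i) Each $\phi_u$ is convex and lower semicontinuous, and the infimum is attained whenever $C(y)\ne\emptyset$.*

*(ii) If $y^i\in\pi(C)$ and $\lambda_i>0$ for finitely many $i$, then*

$$\sum_i\lambda_iC(y^i)=\Big\{x:\ u^\top x\ge\sum_i\lambda_i\phi_u(y^i)\ \ \forall u\in\mathcal U\Big\}.$$

*(iii) If (2) fails for $y^0,y^1$, then there are $u\in\mathcal U$ and an affine function $\ell$ on $[y^0,y^1]$ such that $\phi_u-\ell$ is nonnegative at both endpoints and has a negative minimum on the segment.*

**Proof.** (i) Let $h(x,y)$ equal $u^\top x$ on $C$ and $+\infty$ elsewhere. If $d\in K_0$ and $u^\top d\le0$, then $d\in L_0$, because $u$ is in the relative interior of $K_0^*$. So $h$ is constant along each of its recession directions of the form $(d,0)$. Under this condition, minimizing over $x$ yields a closed proper convex function, and every finite infimum is attained (Rockafellar 1970, Theorem 9.2).

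(ii) The inclusion $\subseteq$ is clear. A sum $M$ of closed convex sets with a common recession cone is closed (Rockafellar 1970, Corollary 9.1.1). Hence any $x\notin M$ is strictly separated from $M$ by some $u'\in K_0^*$. For $u\in\mathcal U$ and small $\varepsilon>0$, the vector $u'+\varepsilon u$ lies in $\mathcal U$. It still separates $x$, since $u^\top x'$ is bounded below for $x'\in M$.

(iii) For some $u\in\mathcal U$ and $\lambda\in(0,1)$,

$$\phi_u((1-\lambda)y^0+\lambda y^1)<(1-\lambda)\phi_u(y^0)+\lambda\phi_u(y^1).$$

This follows from (ii) if both endpoint fibers are nonempty. Otherwise the right-hand side is $+\infty$. Set $\ell(y^i):=\min\{\phi_u(y^i),T\}$ with $T$ large. The minimum exists by (i). ∎

**Theorem 3.** *Let $Y\subseteq\pi(C)$ and $g:Y\to\mathbb R^r$. For $\mathcal G\subseteq Y\times\mathbb R^n$, put $\mathcal G^g:=\{(g(y),z):(y,z)\in\mathcal G\}$. Suppose that for each $u\in\mathcal U$ there is an affine $\psi_u$ with $\phi_u=\psi_u\circ g$ on $Y$. Then, for every such $\mathcal G$,*

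$$\operatorname{conv}\operatorname{Proj}_{x,z}\mathcal Q(\mathcal G,C)=\{(x,z):\ \exists w,\ (w,z)\in\operatorname{conv}\mathcal G^g,\ \ u^\top x\ge\psi_u(w)\ \ \forall u\in\mathcal U\}.\tag{3}$$

*Conversely, suppose (3) holds for all $n$ and all $\mathcal G\subseteq Y\times\{0,1\}^n$, with some fixed constraint $(x,w)\in\tilde C$ in place of the inequalities. Then every $\phi_u$ is an affine function of $g$ on $Y$. Hence the least possible $r$ is the dimension of the span of the functions $\phi_u|_Y$ modulo constants.*

**Proof.** The right-hand side of (3) is convex and contains $\operatorname{Proj}_{x,z}\mathcal Q(\mathcal G,C)$. Take a point in it, and write $(w,z)=\sum_i\lambda_i(g(y^i),z^i)$ with $(y^i,z^i)\in\mathcal G$ and $\lambda_i>0$. Then $\psi_u(w)=\sum_i\lambda_i\phi_u(y^i)$. Lemma 1(ii) gives $x\in\sum_i\lambda_iC(y^i)$, which proves (3).

For the converse, take $y^1,\dots,y^n\in Y$ and $\mathcal G=\{(y^i,e_i):i\in[n]\}$. Slicing at a probability vector $z=\lambda$ gives

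$$\sum_i\lambda_iC(y^i)=\tilde C\Big(\sum_i\lambda_ig(y^i)\Big).$$

Thus $\sum_i\lambda_i\phi_u(y^i)$ depends only on $\sum_i\lambda_ig(y^i)$. Splitting a signed measure into its positive and negative parts shows that every finitely supported signed measure on $Y$ that annihilates $1,g_1,\dots,g_r$ also annihilates $\phi_u$. So $\phi_u|_Y$ lies in the span of these functions. ∎

For monotone $C$, taking $\mathcal G=\{(f(z),z):C(f(z))\ne\emptyset\}$ in (3) describes $\operatorname{conv}\mathcal S(f,C)$. The dimension is finite whenever $Y$ is finite, so a description of this form always exists. It need not be tractable, and Corollary 1 shows that this cannot be avoided.

For a single function, exactness can also be decided instance by instance.

**Proposition 1.** *Let $p=1$, let $C\subseteq\mathbb R^m\times\mathbb R_+$ be monotone, and fix a nonnegative $f$. Then $\operatorname{conv}\mathcal S(f,C)=\widehat{\mathcal S}(f,C)$ if and only if (2) holds whenever $(y^0,z^0)$ and $(y^1,z^1)$ are the endpoints of a bounded edge of $\operatorname{conv}\mathcal G(f)$.*

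**Proof.** Assume the edge condition and take $(x,z)\in\widehat{\mathcal S}(f,C)$. Let $y$ be minimal with $(y,z)\in\operatorname{conv}\mathcal G(f)$. Then $x\in C(y)$, and $(y,z)$ lies in a bounded face $F$ of this polyhedron. Every vertex $(y,z')$ of the slice of $F$ at height $y$ is a vertex of $F$ or lies on an edge of $F$. By (2), $(x,z')\in\operatorname{conv}\mathcal S(f,C)$. The point $(x,z)$ is a convex combination of such points.

Conversely, suppose (2) fails on an edge with $y^0<y^1$. Take $u,\ell$ from Lemma 1(iii), and let $\bar y\in(y^0,y^1)$ minimize $\phi_u-\ell$ on the segment. Since $\ell(y^0)\le\phi_u(y^0)\le\phi_u(\bar y)<\ell(\bar y)$, the slope $\sigma$ of $\ell$ is positive. By convexity, $\sigma$ is a subgradient of $\phi_u$ at $\bar y$.

Let $(\bar y,\bar z)$ lie on the edge and let $\bar x$ attain $\phi_u(\bar y)$. Then $(\bar x,\bar z)\in\widehat{\mathcal S}(f,C)$. If this point were a convex combination $\sum_i\lambda_i(x^i,\zeta^i)$ of points of $\mathcal S(f,C)$ with $\lambda_i>0$, then

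$$\phi_u(\bar y)\ge\sum_i\lambda_i\phi_u(f(\zeta^i))\ge\phi_u(\bar y)+\sigma\Big(\sum_i\lambda_if(\zeta^i)-\bar y\Big).$$

A bounded edge lies on the lower boundary of $\operatorname{conv}\mathcal G(f)$, so this forces $\sum_i\lambda_if(\zeta^i)=\bar y$. Every $(f(\zeta^i),\zeta^i)$ is then an endpoint of the edge. The first inequality now gives $\phi_u(\bar y)\ge\ell(\bar y)$, a contradiction. ∎

### 2.2. Strength of the relaxation

We first allow several functions in each homogeneous block.

**Theorem 4.** *Partition $[p]$ into sets $I_1,\dots,I_q$ of sizes $k_1,\dots,k_q\geq 1$. Let $C$ be given by $(x^j,y_{I_j})\in C^j$ for $j\in[q]$, where each $C^j\subseteq\mathbb R^{m_j}\times\mathbb R_+^{k_j}$ is a convex cone containing the origin. For every nonnegative $f$,*

$$(x^1,\dots,x^q,z)\in\widehat{\mathcal S}(f,C)\quad\Longrightarrow\quad(k_1x^1,\dots,k_qx^q,z)\in\operatorname{conv}\mathcal S(f,C).$$

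*The factors are best possible, even for submodular functions.*

**Proof.** Let $(x,y)\in C$ and $(y,z)=\sum_i\lambda_i(y^i,z^i)$, with $(y^i,z^i)\in\mathcal G(f)$ and $\lambda_i>0$. Define

$$\theta_{ij}:=\sum_{l\in I_j}y^i_l/y_l,\qquad\text{with }0/0:=1.$$

Then $\theta_{ij}y_l\ge y^i_l\ge f_l(z^i)$ for $l\in I_j$, and $\theta_{ij}(x^j,y_{I_j})\in C^j$. Hence $(\theta_{i1}x^1,\dots,\theta_{iq}x^q,z^i)\in\mathcal S(f,C)$. Averaging proves the implication, because $\sum_i\lambda_i\theta_{ij}=k_j$.

For sharpness, take one block with $C=\{(x,y):x\ge y_l\ge0\ \forall l\in[p]\}$ and $n=p-1$. With $z_0:=1$ and $z_p:=0$, define the submodular functions

$$f_l(z):=z_{l-1}(1-z_l),\qquad l\in[p].\tag{4}$$

For every binary $z$, some $f_l(z)$ equals $1$. So $x\ge1$ is valid for $\mathcal S(f,C)$. At the $p$ nonincreasing binary vectors, $f$ takes the values $e_1,\dots,e_p$. Their average gives a point of $\widehat{\mathcal S}(f,C)$ with $x=1/p$. ∎

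A block $Ax+By+b\in\mathbb K$ with $-b\in\mathbb K$ is also covered. It holds if and only if $Ax+By+bv\in\mathbb K$ for some $v\ge1$, so the constant term counts as one more function.

When every $f_j$ is submodular, $\operatorname{conv}\mathcal G(f)$ is described by $0\le z\le\mathbf 1$ and the extended polymatroid inequalities of the individual functions (Lovász 1983; Baumann et al. 2013, Theorem 2). These inequalities can be separated with $n+1$ evaluations of $f$. It is natural to ask whether some other efficient method gives better bounds. In the worst case, none does.

For a nondecreasing function $\phi$ on $\mathbb R^p_+$ and an affine function $c$, let

$$\mathrm{OPT}(f,c):=\min_{z\in\{0,1\}^n}\{\phi(f(z))+c(z)\},\qquad \mathrm{REL}(f,c):=\inf_{(y,z)\in\operatorname{conv}\mathcal G(f)}\{\phi(y)+c(z)\}.$$

For closed monotone $C$ and $\phi=\phi_u$, these are the optimal values of $u^\top x+c(z)$ over $\mathcal S(f,C)$ and $\widehat{\mathcal S}(f,C)$.

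**Theorem 5.** *Let $\phi:\mathbb R^p_+\to\mathbb R\cup\{+\infty\}$ be convex, nondecreasing and lower semicontinuous. Suppose that one instance $(f,c)$, with $f$ nonnegative, satisfies*

$$\mathrm{REL}(f,c)<\alpha<\beta<\mathrm{OPT}(f,c).$$

*Consider a randomized algorithm that receives an affine function $c'$ and a value oracle for nonnegative submodular functions $f'_1,\dots,f'_p$ on $\{0,1\}^n$. If it distinguishes $\mathrm{OPT}(f',c')\le\alpha$ from $\mathrm{OPT}(f',c')\ge\beta$ with success probability at least $2/3$, then it needs $2^{\Omega(n)}$ queries. If $c=0$, this holds already for instances with $c'=0$.*

The proof is in Appendix A. Applied to (4), the theorem shows that approximating $\min_z\max_{l\in[p]}f_l(z)$ within any constant factor below $p$ takes exponentially many queries. The factor $p$ is achieved by minimizing $\sum_lf_l$. We also obtain a dichotomy.

**Corollary 1.** *Let $C\subseteq\mathbb R^m\times\mathbb R^p_+$ be nonempty, closed, convex and monotone.*

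*(i) If $C=\check C$, then for all nonnegative submodular $f_1,\dots,f_p$, the set $\operatorname{conv}\mathcal S(f,C)$ is described by $(x,y)\in C$, the bounds on $z$ and the extended polymatroid inequalities.*

*(ii) If $C\ne\check C$, then there are $u$ and $\varepsilon>0$ such that approximating the minimum of $u^\top x+c(z)$ over $\mathcal S(f,C)$ within $\varepsilon$ takes $2^{\Omega(n)}$ queries for submodular $f$. Moreover, PARTITION reduces to membership in $\operatorname{conv}\mathcal S(f,C)$ with $f$ affine, using real constants that depend only on $C$.*

**Proof.** Part (i) follows from Theorem 2. In case (ii), equation (2) fails for some $y^0,y^1\ge0$. Take $u,\ell$ from Lemma 1(iii) and put $y(s):=y^0+s(y^1-y^0)$. The instance with $n=1$, $f(z)=y(z)$ and $c(z)=-\ell(y(z))$ has $\mathrm{REL}<0\le\mathrm{OPT}$ for $\phi=\phi_u$. Theorem 5 gives the first claim.

Let $\bar s\in(0,1)$ be the smallest minimizer of $(\phi_u-\ell)(y(s))$ on $[0,1]$, and let $\bar x$ attain $\phi_u(y(\bar s))$. Given a vector $a$ of positive integers, put

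$$s(z):=\bar s+\min\{\bar s,1-\bar s\}\,\frac{a^\top(2z-\mathbf 1)}{a^\top\mathbf 1},\qquad f(z):=y(s(z)).$$

If a binary $z$ satisfies $2a^\top z=a^\top\mathbf 1$, then $(\bar x,z)$ and $(\bar x,\mathbf 1-z)$ lie in $\mathcal S(f,C)$. Their midpoint is $(\bar x,\mathbf 1/2)$.

Conversely, let $(\bar x,\mathbf 1/2)=\sum_i\lambda_i(x^i,z^i)$ with points of $\mathcal S(f,C)$ and $\lambda_i>0$. Then $\sum_i\lambda_is(z^i)=\bar s$ and $\sum_i\lambda_i\phi_u(f(z^i))\le\phi_u(y(\bar s))$. So every $s(z^i)$ is a minimizer of $(\phi_u-\ell)(y(s))$. Since $\bar s$ is the smallest one, $s(z^i)=\bar s$ for all $i$. Thus $2a^\top z^i=a^\top\mathbf 1$. ∎

## 3. Applications

We first recover the earlier convex hull theorems, and then treat constraints that they do not cover.

### 3.1. Recovering earlier results

The set (1) is Minkowski affine by Remark 1. Theorem 1 therefore contains Theorems 1 and 2 of Kılınç-Karzan et al. (2025), with no assumption of closedness or pointedness and none on $\mathcal G\subseteq\mathbb R^p_+\times\mathbb R^n$. It also contains Proposition 1 of Shafiee and Kılınç-Karzan (2024). Condition (d) explains Example 1 of Kılınç-Karzan et al.: the constraint $y\ge1/3$ has the face $\{1/3\}$, which is not a face of $\mathbb R_+$.

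Matrix-valued functions fit as well. Let $\mathcal Y$ be the cone of positive semidefinite $k\times k$ matrices, and let

$$C=\Big\{(T,X,Y):\ \begin{pmatrix}T&X^\top\\X&Y\end{pmatrix}\succeq0\Big\}.$$

A nonempty face of $C$ consists of the positive semidefinite matrices whose range lies in a given subspace $V$. Its projection consists of all $Y\succeq0$ whose range lies in the projection of $V$ onto the last $k$ coordinates. This is a face of $\mathcal Y$, so (d) holds.

Hence, for any positive semidefinite matrix function $Y=F(z)$, it suffices to convexify the graph of $F$. Take $T$ scalar, and let $F(z)$ be the zero-padded inverse of the principal submatrix of $Q\succ0$ indexed by $z$. This gives Theorem 1 of Wei et al. (2024).

### 3.2. Arbitrary second-order cone constraints

Let $\mathbb L$ be the second-order cone, let $\mathcal Z\subseteq\{0,1\}^n$, and let $F$ be any vector-valued function on $\mathcal Z$. Consider

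$$\mathcal T:=\{(x,z):\ z\in\mathcal Z,\ Ax+F(z)\in\mathbb L\}.$$

The range of $A$ meets $\mathbb L$ in its interior, only at the origin, or in a boundary ray. By Witt's theorem, two subspaces of the same type and dimension are related by an automorphism of $\mathbb L$. Apply such an automorphism, change the $x$ variables linearly, and drop the free variables in the kernel of $A$. The constraint then takes one of the three forms in the second column below. Here $t$ and $v$ are the continuous variables, and $a_0,a,h,s$ are linear images of $F(z)$.

| Type | Constraint | $\rho$ | Equivalent constraint |
|---|---|---|---|
| interior | $\lVert(v+a,h)\rVert\le t+a_0$ | $\lVert h\rVert$ | $\lVert(v+a,\rho)\rVert\le t+a_0$ |
| origin | $\lVert(v+a,h)\rVert\le s$ | $\sqrt{s^2-\lVert h\rVert^2}$ | $\lVert v+a\rVert\le\rho$ |
| ray | $\lVert(v+a,h)\rVert^2\le(t+a_0)s$, $\ t+a_0\ge0$, $\ s\ge0$ | $\lVert h\rVert^2/s$ | $\lVert v+a\rVert^2\le(t+a_0-\rho)s$, $\ t+a_0\ge\rho$ |

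Delete from $\mathcal Z$ the points for which no $x$ is feasible. Then $\rho(z)$ is well defined, with $0/0:=0$, and the last column is equivalent to the second.

**Proposition 2.** *Let $y(z)$ collect those of the functions $a_0,a,s,\rho$ that occur in the last column. Then $\operatorname{conv}\mathcal T$ is given by the constraint in that column, with $y(z)$ replaced by a variable $y$, together with $(y,z)\in\operatorname{conv}\{(y(\zeta),\zeta):\zeta\in\mathcal Z\}$.*

**Proof.** After translating $(t,v)$ by a linear function of $y$, each constraint defines a convex cone over a single nonnegative parameter. This parameter is $\rho$ in the first two rows and $s$ in the third. Apply Remark 1 and Theorem 1. ∎

Thus one additional function always suffices for a second-order cone constraint. By Remark 1, the same argument applies jointly to several such constraints with separate continuous variables. The second row with $a$ affine in $z$ gives the result of Du et al. (2025) for binary variables. The first and third rows allow continuous variables on both sides of the inequality, together with arbitrary constant terms.

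**Remark 2.** Proposition 2 breaks down if even one linear inequality is added. For $C=\{(x,t,y):t\ge x^2,\ t\ge y\ge0\}$ and $u=(-2\sigma,1)$ with $\sigma>0$, we have

$$\phi_u(y)=\max\{\sqrt y-\sigma,0\}^2-\sigma^2 .$$

These functions have distinct breakpoints, so they are linearly independent modulo constants. By Theorem 3, no finite list of auxiliary functions works on $Y=\mathbb R_+$.

### 3.3. Best subset selection

Regression with an information criterion leads to the set

$$\mathcal B:=\{(t,\beta,z):\ z\in\{0,1\}^n,\ \ t\,g(\mathbf 1^\top z)\ge\|b-H\beta\|^2\},$$

where $H,b$ are data and $g>0$. Kılınç-Karzan et al. (2025) obtain a convex relaxation of $\mathcal B$ by homogenizing the constraint. We can give its hull. Let $\hat\beta$ be a least-squares solution and let $\varrho:=\|b-H\hat\beta\|^2$.

**Corollary 2.** *A point $(t,\beta,z)$ lies in $\operatorname{conv}\mathcal B$ if and only if there are $\lambda_0,\dots,\lambda_n\ge0$ summing to one and $z^0,\dots,z^n\in\mathbb R^n$ such that*

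$$z=\sum_kz^k,\qquad 0\le z^k\le\lambda_k\mathbf 1,\qquad \mathbf 1^\top z^k=k\lambda_k\quad(k=0,\dots,n),$$

$$\|H(\beta-\hat\beta)\|^2\le\Big(t-\varrho\sum_k\frac{\lambda_k}{g(k)}\Big)\sum_k\lambda_kg(k).$$

**Proof.** We have $\|b-H\beta\|^2=\varrho+\|H(\beta-\hat\beta)\|^2$. So $\mathcal B$ is of the third type in Proposition 2, with $s=g(\mathbf 1^\top z)$ and $\rho=\varrho/s$. Both functions are constant on the binary points with $\mathbf 1^\top z=k$. The convex hull of these points is $\{z\in[0,1]^n:\mathbf 1^\top z=k\}$. The linear constraints describe convex combinations of these $n+1$ polytopes. ∎

The improvement is strict already for $n=1$, whenever $\varrho>0$ and $g(0)\ne g(1)$. At $z=1/2$ and $\beta=\hat\beta$, convexifying $g$ alone gives $t\ge2\varrho/(g(0)+g(1))$. The hull gives the stronger bound $t\ge\frac\varrho2\big(1/g(0)+1/g(1)\big)$. The big-$M$ constraints linking $\beta$ and $z$ in the regression problem are not part of $\mathcal B$.

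## Appendix A. Proof of Theorem 5

We build one submodular instance with optimal value at least $\beta$, and a random one with optimal value at most $\alpha$. With high probability, the two agree on any given query.

**Step 1: normalization.** Choose $(\bar y,\bar z)\in\operatorname{conv}\mathcal G(f)$ with $\phi(\bar y)+c(\bar z)<\alpha$. Write it as a convex combination $\sum_{k=0}^r\lambda_k(y^k,z^k)$ with $(y^k,z^k)\in\mathcal G(f)$ and $\lambda_k>0$. Put $\gamma_k:=c(z^k)$. Then $\phi(y^k)+\gamma_k>\beta$ for all $k$, so $r\ge1$.

If $\bar y_l=0$, then $y^k_l=0$ for all $k$. We take $f'_l\equiv0$ for such $l$ and delete these coordinates, so that $\bar y>0$. By lower semicontinuity, we may multiply all $y^k$ by a factor slightly below one and obtain, for some $\varepsilon>0$,

$$\phi(y^k)+\gamma_k\ge\beta+\varepsilon\ \ \forall k,\qquad \sum_k\lambda_ky^k<\bar y,\qquad\phi(\bar y)+\sum_k\lambda_k\gamma_k<\alpha.\tag{5}$$

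The middle inequality is strict in every coordinate. By (5), $\phi$ is not constant. Since $\phi$ is convex and nondecreasing and $\phi(0)<\infty$, it follows that $\phi(t\mathbf 1)\to\infty$ as $t\to\infty$.

**Step 2: a penalty.** Let $v^k\in\{0,1\}^r$ have ones in exactly its first $k$ positions. Let $y(\xi)$ and $\gamma(\xi)$ be the affine functions on $\mathbb R^r$ with $y(v^k)=y^k$ and $\gamma(v^k)=\gamma_k$ for $k=0,\dots,r$. For $\xi\in[0,1]^r$, define

$$P(\xi):=\sum_{1\le i\le j\le r}\min\{1-\xi_i,\xi_j\}.$$

Given $\xi$, let $k$ be the largest index with $\xi_k>1/2$, or $k=0$ if there is none. For $j>k$, we have $\xi_j=\min\{1-\xi_j,\xi_j\}$. For $i\le k$, we have $1-\xi_i\le2\min\{1-\xi_i,\xi_k\}$. Hence $\|\xi-v^k\|_1\le2P(\xi)$. So there is a constant $L>0$, independent of $\xi$, with

$$\|y(\xi)-y^k\|_\infty\le LP(\xi),\qquad|\gamma(\xi)-\gamma_k|\le LP(\xi).$$

For $M>L$, put $\Phi(\xi):=y(\xi)+MP(\xi)\mathbf 1$. Then $\Phi(\xi)\ge y^k+(M-L)P(\xi)\mathbf 1\ge0$. We claim that, for large $M$,

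$$\phi(\Phi(\xi))+\gamma(\xi)\ge\beta\qquad\forall\xi\in[0,1]^r.\tag{6}$$

If $LP(\xi)\le\varepsilon$, this follows from (5). Otherwise, the left-hand side is at least $\phi\big((M-L)(\varepsilon/L)\mathbf 1\big)+\min_{[0,1]^r}\gamma$, which tends to infinity with $M$. Fix $M$ so that (6) holds.

**Step 3: the first instance.** The ground set is $[r]\times[N]$, and we identify its subsets with binary vectors. For a subset $T$, let $s_i:=|\{a:(i,a)\in T\}|$ and $\xi:=s/N$. Define

$$F(T):=\Phi(\xi),\qquad c'(T):=\gamma(\xi).$$

The function $c'$ is affine, and it vanishes if $c=0$. Note that

$$P(\xi)=\frac1N\sum_{i\le j}\big(\min\{N,s_i+s_j\}-s_i\big).$$

The minimum of a constant and a nondecreasing submodular function is nondecreasing and submodular. Hence every component of $F$ is nonnegative and submodular. By (6), $\mathrm{OPT}(F,c')\ge\beta$.

**Step 4: the second instance.** Let $\delta>0$ be a small constant, chosen below, and put $b_k:=(\lambda_k+\delta)N$. Give each $a\in[N]$ a color $\chi(a)\in\{0,\dots,r\}$, independently, with color $k$ having probability $\lambda_k$. Let $N_k:=|\chi^{-1}(k)|$ and $s_i^k:=|\{a\in\chi^{-1}(k):(i,a)\in T\}|$. Define

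$$P^\chi(T):=\frac1N\sum_{i\le j}\Big(\min\Big\{N,\sum_k\min\{s^k_i+s^k_j,b_k\}\Big\}-s_i\Big),\qquad F^\chi(T):=y(\xi)+MP^\chi(T)\mathbf 1.$$

Every component of $F^\chi$ is submodular, by the same rule.

Call $\chi$ *balanced* if $N_k\le b_k$ for all $k$. In that case $|N_k/N-\lambda_k|\le r\delta$ for all $k$. Moreover, the outer minimum in $P^\chi$ is then at least $\sum_k\min\{s_i^k+s_j^k,N_k\}$. This gives

$$F^\chi(T)\ge\sum_{k:N_k>0}\frac{N_k}N\,\Phi\big(s^k/N_k\big)\ge0.$$

So $F^\chi$ is an admissible input when $\chi$ is balanced.

For balanced $\chi$, consider $T^*:=\{(i,a):i\le\chi(a)\}$. For this set $s^k=N_kv^k$. Let $i\le j$. If $i\le k$, then $s_i^k=N_k$, and if $i>k$, then $s^k_i=s^k_j=0$. In both cases,

$$\min\{s_i^k+s_j^k,b_k\}-s_i^k\le b_k-N_k.$$

Since $\sum_k(b_k-N_k)=(r+1)\delta N$, we obtain $P^\chi(T^*)\le r^2(r+1)\delta$. Therefore

$$F^\chi(T^*)\le\sum_k\frac{N_k}Ny^k+Mr^2(r+1)\delta\,\mathbf 1,\qquad c'(T^*)=\sum_k\frac{N_k}N\gamma_k.$$

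By (5), we can fix $\delta$, independently of $N$, so that $F^\chi(T^*)\le\bar y$ and $c'(T^*)\le\alpha-\phi(\bar y)$. Thus $\mathrm{OPT}(F^\chi,c')\le\alpha$ for every balanced $\chi$.

**Step 5: the instances are indistinguishable.** A sum of $N$ independent random variables in $[0,2]$ exceeds its mean by more than $\delta N$ with probability at most $e^{-\delta^2N/2}$ (Hoeffding 1963). So, for fixed weights $w_a\in[0,2]$ with $\sum_aw_a\le N$,

$$\Pr\Big[\sum_{a:\chi(a)=k}w_a>b_k\text{ for some }k\Big]\le\tau:=(r+1)e^{-\delta^2N/2}.\tag{7}$$

Taking $w\equiv1$ shows that $\chi$ is balanced with probability at least $1-\tau$.

Fix a set $T$ and indices $i\le j$. The weights $\mathbb 1[(i,a)\in T]+\mathbb 1[(j,a)\in T]$ sum to $s_i+s_j$. Reduce them, if necessary, to nonnegative weights $w_a$ with sum $\min\{N,s_i+s_j\}$. Outside the event in (7),

$$\min\{N,s_i+s_j\}=\sum_aw_a\le\sum_k\min\{s_i^k+s_j^k,b_k\}\le s_i+s_j.$$

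The $(i,j)$ terms of $P^\chi(T)$ and $P(\xi)$ are then equal. Hence $\Pr[F^\chi(T)\ne F(T)]\le r^2\tau$.

Suppose an algorithm makes at most $q$ queries. Fix its random bits and run it on $(F,c')$. The resulting queries do not depend on $\chi$. With probability at least $1-(qr^2+1)\tau$, the coloring is balanced and $F^\chi$ agrees with $F$ on all of them. In that event, the algorithm gives the same answer on both instances.

It answers "at least $\beta$" with probability at least $2/3$ on $F$, and with probability at most $1/3$ on each balanced $F^\chi$. Therefore $(qr^2+1)\tau\ge1/3$, which gives $q=2^{\Omega(N)}$. The instances have $rN$ variables with $r$ fixed, and adding dummy variables covers every large $n$. ∎
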